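\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}{\mathfrak}
\newcommand{\B}{\mathfrak B}
\newcommand{\ii}{\mathrm i}
\newcommand{\ad}{\operatorname{ad}}

\title{Growth of matrix products and kick stable flows\\ on simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a connected non-compact simple real Lie group with finite center. Take an element $X$ of its Lie algebra $\g$ and any sequence $\Phi_*=\{\Phi_n\}\subset G$ of \emph{kicks}. Put
\[
P_n(t)=\Phi_ne^{tX}\cdots\Phi_1e^{tX},\qquad
\B(\Phi_*)=\{t\in\R_+\colon \{P_n(t)\}\text{ is bounded}\}.
\]
We call the flow $e^{tX}$, or $X$ itself, \emph{stable} if $\B(\Phi_*)$ has finite measure for every $\Phi_*$, and \emph{totally unstable} if $\B(\Phi_*)=\R_+$ for some $\Phi_*$. Nazarov and Shulman \cite{NS} proved that the horocycle flow in $SL(2,\R)$ is stable. We ask: {\it which flows, on which groups, are stable?}

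There is an evident obstruction. Call $X$ \emph{cancellable} if it has conjugates $X_1,\dots,X_p$, $p\ge1$, such that
\begin{equation}\label{canc}
e^{tX_p}\cdots e^{tX_1}=1\qquad\text{for all }t.
\end{equation}
A cancellable flow is totally unstable, with periodic kicks. Our first result determines the groups that have stable flows. Let $K$ be a maximal compact subgroup. Recall that $G$ is \emph{Hermitian} if the Lie algebra $\mf k$ of $K$ has a non-trivial center.

\begin{theorem}\label{groups}
The group $G$ contains a stable flow if and only if it is Hermitian. If $G$ is not Hermitian, every $X\in\g$ is cancellable.
\end{theorem}

The main result is a complete classification of stable unipotent flows. Let $G$ be Hermitian of real rank $r$. Its restricted roots are $\pm e_i\pm e_j$, $\pm2e_i$, and possibly $\pm e_i$. It is of \emph{tube type} if the roots $\pm e_i$ are absent. The root spaces of $\pm2e_i$ are lines, and they give $r$ commuting $\mf{sl}_2$-triples $(E_i,H_i,F_i)$ with $e_i(H_j)=\delta_{ij}$. We normalize them so that $E_i-F_i\in\mf k$ and all $E_i$ are conjugate; this leaves the choice of one common sign. For $I\subset\{1,\dots,r\}$ put $E_I=\sum_{i\in I}E_i$, and let $\mf l_I$ be the subalgebra generated by the root spaces of $e_i-e_j$, where $i\ne j$ belong to $I$.

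We call a nilpotent $X\neq0$ \emph{definite of rank $k$} if, after a conjugation and a choice of the common sign, it belongs to an $\mf{sl}_2$-triple $(X,H,Y)$ with
\begin{equation}\label{def}
H=\sum_{i\in I}h_iH_i,\qquad X=A+E_J,
\end{equation}
where $|I|=k$, all $h_i$ are positive odd integers, $J=\{i\colon h_i=1\}$, and $A\in\mf l_I$. We call it \emph{holomorphic} if $J=I$, in which case $X=E_I$.

\begin{theorem}\label{main}
A nilpotent $X\ne0$ is stable if and only if $G$ is Hermitian and
\begin{itemize}
\item[\rm(a)] $X$ is holomorphic, or
\item[\rm(b)] $G$ is of tube type and $X$ is definite of rank $r$.
\end{itemize}
Every other nilpotent element is totally unstable.
\end{theorem}

The holomorphic elements are the nilpotent elements of convex type studied in \cite{HNO}. The definite elements of rank $r$ correspond to the tight homomorphisms $\mf{sl}(2,\R)\to\g$ of \cite{BIW}, which produce maximal representations of surface groups. We shall not use these descriptions.

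Together with Theorem~\ref{main}, the next result shows that \eqref{canc} is not the only obstruction to stability.

\begin{theorem}\label{rev}
Let $G$ be Hermitian. A nilpotent $X\ne0$ is cancellable if and only if it is not definite.
\end{theorem}

For example, let $G=Sp(2n,\R)$, with symplectic form $\omega$. Then $X$ is definite when all its Jordan blocks of size greater than $1$ have even size and the form $\omega(v,Xv)$ is definite on the $(-1)$-eigenspace of $H$. Such an $X$ is stable exactly when $X^2=0$ or there are no blocks of size $1$. Thus the regular unipotent flow of $Sp(4,\R)$ is stable, although its Hamiltonian is indefinite. Inside $Sp(6,\R)$ the same flow is totally unstable, although it satisfies no identity \eqref{canc}.

Finally, flows of positive entropy are never stable.

\begin{theorem}\label{hyp}
If $\ad X$ has an eigenvalue with non-zero real part, then $\B(\Phi_*)=\R_+$ for some periodic sequence $\Phi_*$.
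\end{theorem}

One class of flows is not treated here: those in Hermitian groups that have purely imaginary spectrum and are neither unipotent nor relatively compact. Theorem~\ref{main} settles unipotent flows in semisimple groups as well, since a flow in a product is stable if one component is, and totally unstable if all components are.

\paragraph{Motivation: kick stability of quasi-mixing.}
Let $\Gamma$ be a lattice in $G$. By the Howe--Moore theorem, a sequence in $G$ is \emph{quasi-mixing} on $G/\Gamma$, that is, has a mixing subsequence, exactly when it is unbounded (see \cite[\S1.5]{PR}). So stability in our sense is kick stability of quasi-mixing in the sense of Polterovich and Rudnick \cite[\S1.3]{PR}.

They showed that for cyclic subgroups of Fuchsian groups the only obstruction to stable mixing is a time-reversing symmetry, which corresponds to $p=2$ in \eqref{canc}. They also raised the problem for the horocycle flow, and pointed out that their quasi-morphism method does not extend to lattices of higher rank (\cite[\S1.8]{PR}, \cite{PR2}). Our results concern continuous time in arbitrary rank. We know of no earlier example of a stable flow other than that of \cite{NS}.

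As an application, consider the equation
\begin{equation}\label{ode}
y^{(2n)}(x)=\sum_{k\ge1}c_k\,\delta(x-kt)\,y(x),\qquad x\ge0,
\end{equation}
with real $c_k$. Between the points $kt$, the vector $(y,y',\dots,y^{(2n-1)})$ moves by a unipotent flow with a single Jordan block. This flow and the jumps preserve the symplectic form $\sum_j(-1)^jy^{(j)}z^{(2n-1-j)}$. Hence Theorem~\ref{main}(b) gives the following statement, which for $n=1$ is \cite[Corollary 1]{NS}.

\begin{cor}
For all $n$ and $\{c_k\}$, equation \eqref{ode} has an unbounded solution for every $t>0$ outside a set of finite measure.
\end{cor}

\section{Outline of the proof of Theorem \ref{main}}

\noindent{\bf Step 1.} On a Hermitian group there is a \emph{phase}, the argument of a matrix coefficient that never vanishes. It increases along holomorphic flows. Other definite flows are not monotone, but for large $t$ they can decrease the phase only by $o(1)$ (Lemma~\ref{almost}).

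\medskip\noindent{\bf Step 2.} As in \cite{NS}, we separate degenerate sequences of kicks from the rest. For degenerate ones, conditions (a) and (b) make $\B(\Phi_*)$ bounded. For the rest, the phase grows linearly in $n$. Then a matrix coefficient has at least $cn$ zeros in a fixed interval, and Jensen's formula gives exponential growth for complex $t$. The potential theory lemma of \cite{NS} now yields stability (Section~\ref{stab}).

\medskip\noindent{\bf Step 3.} If $X$ is not definite, we obtain \eqref{canc} by averaging inside nilpotent groups (Section~\ref{per}).

\medskip\noindent{\bf Step 4.} In the remaining case the flow lies in a parabolic subgroup with a non-abelian unipotent radical, and creates a positive drift in the center of that radical. Commutators cancel this drift at the cost of a new drift of higher degree in $t$. The procedure is self-similar, and its iteration converges for every $t$ (Section~\ref{aper}).

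\section{Preliminaries}

Passing to the adjoint group affects neither boundedness nor, by continuity in $t$, identity \eqref{canc}. So we assume that $G\subset SL(\g)$. We write $g\cdot Y$ for the adjoint action, $\|g\|$ for an operator norm, and $\beta$ for the Killing form. Let $\g=\mf k+\mf p$ be the Cartan decomposition, $\mf a\subset\mf p$ a maximal abelian subspace, $M$ its centralizer in $K$, and $\g_\alpha$ the restricted root spaces.

\begin{lemma}[{\cite[Lemma 5]{NS}}]\label{pot}
Let $u_n$ be continuous subharmonic functions on $\C$ with $u_n(z)\le\log(1+|z|)+C$. If $\limsup u_n\le0$ on a subset of $\R$ of infinite measure, then $\limsup u_n\le0$ on $\C$.
\end{lemma}

In the rest of this section $G$ is Hermitian, and $\mf s_i$ is the span of $E_i,H_i,F_i$. We use the following standard facts (see \cite{Sa,FK}).

\begin{itemize}
\item[(H1)] The group $M$ centralizes each $\mf s_i$. Every permutation of the triples is induced by an element of the normalizer $N_K(\mf a)$. The image $\mu_i\in M$ of $-1$ under the homomorphism $SL(2,\R)\to G$ attached to $\mf s_i$ acts on $\g_\alpha$ as $(-1)^{\alpha(H_i)}$.

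\item[(H2)] Let $I\ne\emptyset$ and $H_I=\sum_{i\in I}H_i$. Let $W_I$ and $V_I$ be the eigenspaces of $\ad H_I$ for the eigenvalues $1$ and $2$, and let $L_I$ be the centralizer of $H_I$ in $G$. Then $Q_I=\exp(W_I+V_I)L_I$ is a parabolic subgroup, and $L_I$ normalizes the semisimple algebra $\mf l_I$. We have $W_I=0$ exactly when $G$ is of tube type and $|I|=r$. Otherwise $W_I$ is an irreducible $L_I$-module and $[W_I,W_I]=V_I$.

\item[(H3)] The group $K_I=\exp(\mf l_I\cap\mf k)$ fixes $E_I$. Every element of $V_I$ has the form $\kappa\cdot\sum_{i\in I}b_iE_i$ with $\kappa\in K_I$, and the $b_i$ are unique up to order. The elements with all $b_i>0$ form an open convex $L_I$-invariant cone $\Omega_I$ whose closure contains no line.
\end{itemize}

When $I$ is fixed, as in \eqref{def}, we write $E,W,V,L,Q,\Omega$ without the index. For $u,u'\in V$, the inequality $u\ge u'$ means $u-u'\in\overline\Omega$.

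\begin{lemma}\label{gram}
Let $X$ be as in \eqref{def}, $B=E_J$, and $S(t)=\int_0^te^{sA}\cdot B\,ds$. Then $e^{tX}=e^{S(t)}e^{tA}$, and for some $c>0$
\[
S(t)\ge ct\,(E+e^{tA}\cdot E),\qquad t\ge1.
\]
\end{lemma}

\begin{proof}
The factorization follows by differentiation, since $V$ is abelian and normalized by $A$. Clearly $S(1)\in\overline\Omega$. We show that $S(1)\in\Omega$.

Use $\beta$ to identify the dual of $V$ with the $(-2)$-eigenspace $V^-$ of $\ad H_I$. Let $\mathcal F$ be the set of $F\in V^-$ that are non-negative on $\Omega$ and vanish on the whole polynomial curve $e^{sA}\cdot B$. It is invariant under $e^{sA}$. If $S(1)\notin\Omega$, a supporting functional at $S(1)$ is a non-zero element of $\mathcal F$.

For $F\in\mathcal F$ and $Z\in\operatorname{Lie}L$, the function $\beta(F,e^{sZ}\cdot B)$ has a minimum at $s=0$. Hence $\beta([B,F],Z)=0$ for all such $Z$, and so $[B,F]=0$. Thus the span of $\mathcal F$ is invariant under $\ad X$, and contains a non-zero vector commuting with $X$. This is impossible: the centralizer of $X$ lies in the sum of the non-negative eigenspaces of $\ad H$, while all eigenvalues of $\ad H$ on $V^-$ are negative.

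Therefore $S(1)\ge c(E+e^A\cdot E)$ for some $c>0$. Apply $e^{\frac12(\log t)H}$ to this inequality. This element multiplies $A$ and $B$ by $t$, takes $S(1)$ to $S(t)$, and takes $E$ to $\sum_{i\in I}t^{h_i}E_i\ge tE$.
\end{proof}

The estimate survives bounded conjugation. Let $q=e^ul$, where $u\in V$ and $l\in L$ range over compact sets, and put $\lambda=e^{t\,l\cdot A}$. Then there is $c'>0$ such that, for all large $t$,
\begin{equation}\label{conj}
\begin{gathered}
qe^{tX}q^{-1}=e^{T}\lambda,\qquad qe^{-E}e^{tX}e^{-E}q^{-1}=e^{T^*}\lambda,\\
T\ge T^*\ge 2c't\,(E+\lambda\cdot E).
\end{gathered}
\end{equation}
Indeed, $T=l\cdot S(t)+u-\lambda\cdot u$ and $T^*=T-l\cdot E-\lambda l\cdot E$, while $(ct-1)\,l\cdot E\pm u\ge2c'tE$.

\medskip
We now define the phase. Let $\mf p_\C=\mf p^+\oplus\mf p^-$ be the splitting given by the center of $\mf k$, and let $d=\dim\mf p^+$. A vector $v_0$ spanning $\Lambda^d\mf p^+$ generates an irreducible module $\mathcal V\subset\Lambda^d\g_\C$. The Killing form induces on $\mathcal V$ a non-degenerate invariant Hermitian form. We take it linear in the first argument, with $\langle v_0,v_0\rangle=1$.

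The vector $v_0$ is an eigenvector of $K$. It is annihilated by $\mf p^+$ and by no non-zero element of $\mf p^-$. Since $(\mf s_j)_\C$ meets each of $\mf p^\pm$ in a line, $v_0$ generates an $\mf s_j$-module $\operatorname{Sym}^m\C^2$ with $m\ge1$, in which $v_0=(\pm\ii,1)^m$. By (H1), neither $m$ nor the sign depends on $j$. Interchanging $\mf p^\pm$ if necessary, we take the sign $+$.

By Harish-Chandra's embedding theorem, the lines $\C gv_0$, $g\in G$, are exactly the lines $\C e^\zeta v_0$ with $\zeta$ in a bounded domain $D\subset\mf p^-$. Hence
\[
\mathcal D=\{ce^\zeta v_0\colon c\in\C\setminus\{0\},\ \zeta\in\overline D\}
\]
is $G$-invariant and compact modulo scalars. As $\langle v_0,e^\zeta v_0\rangle=1$, we have
\begin{equation}\label{nonzero}
\langle gv_0,v\rangle\ne0\qquad(g\in G,\ v\in\mathcal D).
\end{equation}
For $g$ in the universal cover $\widetilde G$, $Y\in\g$ and $v\in\mathcal D$, put
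\[
\theta(g,v)=\arg\frac{\langle v_0,gv\rangle}{\langle v_0,v\rangle},\qquad
\dot\theta(Y,v)=\operatorname{Im}\frac{\langle v_0,Yv\rangle}{\langle v_0,v\rangle},
\]
where the argument is continuous and $\theta(1,v)=0$. Exponentials inside $\theta$ are always taken in $\widetilde G$. We have
\[
\theta(g'g,v)=\theta(g',gv)+\theta(g,v),\qquad
\theta(e^Y,v)=\int_0^1\dot\theta(Y,e^{sY}v)\,ds.
\]
For $Y\in\mf k$, the number $\dot\theta(Y,v)$ does not depend on $v$. In particular, $\theta(kgk^{-1},kv)=\theta(g,v)$ for $k\in K$.

This is the cocycle behind the Guichardet--Wigner quasi-morphism \cite{GW}, and its monotonicity in part (a) below is a form of the classical theory of invariant orders \cite{V}. Let $\mathcal C$ be the set of conjugates of the elements $\sum b_iE_i$ with $b_i\ge0$. By (H3), $\overline\Omega\subset\mathcal C$.

\begin{lemma}\label{phase}
{\rm(a)} For $Y\in\mathcal C$ and $v\in\mathcal D$, the numbers $\dot\theta(Y,v)$ and $\theta(e^Y,v)$ are non-negative, and each vanishes only if $Yv=0$. They are positive if $Y\ne0$ and $v=v_0$.

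{\rm(b)} Two elements of $\mathcal C$ that annihilate the same $v\in\mathcal D$ commute.

{\rm(c)} There exists $v\in\mathcal D$ with $Ev=0$. Every such $v$ is annihilated by $V$, and $\dot\theta(\cdot,v)$ vanishes on $\mf l_I+W$.

{\rm(d)} If $\lambda\in\exp\mf l_I$, $\sigma>0$ and $v\in\mathcal D$, then $\theta(e^{\sigma E}\lambda e^{\sigma E},v)\ge-mr/\sigma$.
\end{lemma}

\begin{proof}
Fix $j$ and $v$. By \eqref{nonzero}, the polynomial $\pi(z)=\langle(z,1)^m,v\rangle$ has no zeros in the open upper half-plane. An element $b\in\exp(\R H_j+\R E_j)$ acts on this half-plane by an affine map, and $\langle v_0,bv\rangle$ is a positive multiple of $\pi(b^{-1}\ii)$. Therefore
\begin{equation}\label{roots}
\theta(b,v)=\sum_{\pi(\xi)=0}\bigl(\arg(b^{-1}\ii-\xi)-\arg(\ii-\xi)\bigr),
\end{equation}
with at most $m$ terms and all arguments in $(0,\pi)$.

(a) Taking $b=e^{sE_j}$ in \eqref{roots}, we get $\dot\theta(E_j,v)\ge0$. The ray $\R_+E_j$ is preserved by a minimal parabolic subgroup, so every conjugate of $E_j$ is a positive multiple of a $K$-conjugate. This proves that $\dot\theta\ge0$ on $\mathcal C\times\mathcal D$.

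The function $\langle w,Yv\rangle/\langle w,v\rangle$, where $w=e^\zeta v_0$, is holomorphic in $\zeta\in D$. At $w\in\C gv_0$ its imaginary part is $\dot\theta(g^{-1}\cdot Y,g^{-1}v)\ge0$. If $\dot\theta(Y,v)=0$, the function is therefore constant. Since $Gv_0$ spans $\mathcal V$, the vector $Yv$ is then a multiple of $v$, and it is zero because $Y$ is nilpotent. The last assertion follows from $(k\cdot E_j)v_0\ne0$ for $k\in K$.

(b) Each of the two elements is a sum of conjugates of $E_1$, and by (a) all the summands annihilate $v$. So assume that both are conjugate to $E_1$. By the Bruhat decomposition, a simultaneous conjugation makes them multiples of $E_1$ and $w\cdot E_1$, with $w\in N_K(\mf a)$. These commute unless $w\cdot E_1\in\R F_1$. In that case $\mf s_1$ annihilates a vector of $\mathcal D$. That vector is orthogonal to $(E_1-F_1)v_0$, which is a non-zero multiple of $v_0$. This contradicts \eqref{nonzero}.

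(c) The limit of the lines $\C e^{sE}v_0$ as $s\to\infty$ provides $v$. If $Ev=0$, the functional $\dot\theta(\cdot,v)$ is non-negative on $\Omega$ and vanishes at the interior point $E$. So it vanishes on $\Omega$, and $Vv=0$ by (a). On the orbit $G\cdot u$ of any $u\in\Omega$ it has a minimum at $u$, so it vanishes on $[\g,V]$. This space contains $W$, because $W\subset[\g,E]$. It also contains the ideal $[V^-,V]$ of $\operatorname{Lie}L$, which contains $\g_{e_i-e_j}=[F_j,\g_{e_i+e_j}]$ for $i\neq j$ in $I$, and hence contains $\mf l_I$.

(d) By the Cartan decomposition, $\lambda=\kappa\exp(\sum_{j\in I}a_jH_j)\kappa'$ with $\kappa,\kappa'\in\exp(\mf l_I\cap\mf k)$. These two elements commute with $e^{\sigma E}$. Their phase does not depend on $v$, so it is zero by (c). It therefore suffices to prove that $\theta(b,v)\ge-m/\sigma$ for $b=e^{\sigma E_j}e^{aH_j}e^{\sigma E_j}$.

For a zero $\xi$ of $\pi$, put $\eta=-\sigma-\xi$. Then $\operatorname{Im}\eta\ge0$ and
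\[
b^{-1}\ii-\xi=\eta+e^{-2a}(\ii-\sigma),\qquad \ii-\xi=\eta+(\ii+\sigma).
\]
If $\eta=0$, the corresponding term in \eqref{roots} is positive. Otherwise it is at least
\[
\min\{\arg\eta,\arg(\ii-\sigma)\}-\max\{\arg\eta,\arg(\ii+\sigma)\}\ge-\arctan(1/\sigma).\qedhere
\]
\end{proof}

\begin{lemma}\label{almost}
Let $X$ be as in \eqref{def}, and let $g$ range over a compact subset of $G$. There is a function $\varepsilon(t)$, tending to $0$ as $t\to+\infty$, such that
\[
e^{t\,g\cdot X}=e^{g\cdot E}\,U\,e^{g\cdot E},\qquad\text{where }\ \theta(U,v)\ge-\varepsilon(t)\ \text{ for all }v\in\mathcal D.
\]
\end{lemma}

\begin{proof}
Write $g=ke^xe^ul$ with $k\in K$, $x\in W$, $u\in V$, $l\in L$, all in compact sets. We may discard $k$. Put $\sigma=c't$. By \eqref{conj},
\[
U=e^{x+\sigma E}\;e^{T'}\;(e^{\sigma E}\lambda e^{\sigma E})\;e^{-x+\sigma E},\qquad T'\ge0.
\]
Parts (a) and (d) of Lemma~\ref{phase} handle the two middle factors. For the outer ones it is enough to show that $\dot\theta(x+\sigma E,v)\ge-o(1)$ as $\sigma\to\infty$, uniformly for bounded $x$ and all $v$. If this failed, compactness would give $x\in W$ and $v\in\mathcal D$ with $\dot\theta(E,v)=0$ and $\dot\theta(x,v)<0$. This contradicts parts (a) and (c).
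\end{proof}

\section{The proof of stability}\label{stab}

\begin{proof}[Proof that {\rm(a)} or {\rm(b)} implies stability]
Let $X$ be as in \eqref{def}. We may assume that $\B(\Phi_*)$ contains a point $t_0$. Put $g_j=P_{j-1}(t_0)^{-1}$, with $P_0=1$. This sequence is bounded, and
\[
P_n(t_0+t)=P_n(t_0)R_n(t),\qquad R_n(t)=e^{t\,g_n\cdot X}\cdots e^{t\,g_1\cdot X}.
\]
It suffices to show that the set $\B'$ of $t>0$ for which $\{R_n(t)\}$ is bounded has finite measure.

Let $\mathcal X$ be the closure of the set of shifts of $\{g_j\}$ in the product topology. It is compact. For $\{g_j'\}\in\mathcal X$, the corresponding products $R_n'(t)$ are limits of products $R_{j+n}(t)R_j(t)^{-1}$. So they are bounded for every $t\in\B'$.

Call a pair $(g,g')$ \emph{degenerate} if $g\cdot E$ and $g'\cdot E$ annihilate a common vector of $\mathcal D$. This is a closed condition. Under (b),
\begin{equation}\label{equiv}
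(g,g')\text{ is degenerate}\iff g^{-1}g'\in Q.
\end{equation}
The implication from right to left follows from Lemma~\ref{phase}(c). Conversely, for a degenerate pair, parts (b) and (c) of that lemma give $[g\cdot V,g'\cdot V]=0$. Write $g^{-1}g'\in QwQ$ with $w\in N_K(\mf a)$. Then $[V,w\cdot V]=0$, so $w$ sends no $e_i$ to any $-e_j$. Hence $w$ fixes $H_I$ and lies in $Q$.

\medskip\noindent{\bf Case A:} \emph{in some sequence $\{g'_j\}\in\mathcal X$ all pairs are degenerate.}

Under (a), the nilpotent elements $g_j'\cdot X$ commute, so $R_n'(t)=\exp(t\sum_{j\le n}g_j'\cdot X)$. The sums are unbounded, since $\dot\theta(g_j'\cdot X,v_0)$ is bounded below by a positive constant. The logarithm is a polynomial on unipotent matrices, so $R_n'(t)$ is unbounded for every $t>0$. Thus $\B'$ is empty.

Under (b), by \eqref{equiv} we may conjugate so that all $g'_j$ lie in $Q=e^VL$. By \eqref{conj}, there is $t_1$ such that for $t\ge t_1$ and all $j$ we have $e^{t\,g_j'\cdot X}=e^{T_j}\lambda_j$, with $T_j\ge E$ and $\lambda_j\in L$. Then
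\[
R_n'(t)=\exp\Bigl(\sum_{j=1}^n\lambda_n\cdots\lambda_{j+1}\cdot T_j\Bigr)\lambda_n\cdots\lambda_1.
\]
If these products were bounded, all $\lambda_n\cdots\lambda_{j+1}$ would lie in a compact subset of $L$. Each term of the sum would then be $\ge cE$ for a fixed $c>0$, and the sum would be unbounded. Hence $\B'\subset(0,t_1)$.

\medskip\noindent{\bf Case B:} \emph{there is no such sequence.}

By compactness, there is $N$ such that every sequence in $\mathcal X$ has a non-degenerate pair among its first $N$ terms. We claim that, for some $\tau,\gamma>0$,
\begin{equation}\label{gain}
\theta(R'_N(\tau),v)\ge\gamma\qquad\text{for all }\{g_j'\}\in\mathcal X,\ v\in\mathcal D.
\end{equation}
Put $Y_j=g_j'\cdot E$. Under (a), take $\tau=1$. Each factor $e^{Y_j}$ contributes a non-negative phase. If the total were zero, Lemma~\ref{phase}(a) would give successively $Y_1v=0,\dots,Y_Nv=0$, contrary to the choice of $N$. Compactness gives \eqref{gain}.

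Under (b), Lemma~\ref{almost} gives
\[
\theta(R_N'(\tau),v)\ge\sum_{j=1}^{N-1}\min_{w\in\mathcal D}\theta(e^{Y_{j+1}}e^{Y_j},w)-N\varepsilon(\tau).
\]
By \eqref{equiv}, degeneracy is an equivalence relation, so some pair $(g_j',g_{j+1}')$ with $j<N$ is non-degenerate. The sum is therefore a positive continuous function on $\mathcal X$, and \eqref{gain} holds for large $\tau$.

Now let $n$ be a multiple of $N$. By \eqref{gain}, the argument of $\langle v_0,R_n(t)v_0\rangle$ increases by at least $\gamma n/N$ as $t$ goes from $0$ to $\tau$. The real part of this function is a real polynomial $f_n$ with $f_n(0)=1$ and at least $\gamma n/(\pi N)-1$ zeros in $(0,\tau)$. Jensen's formula yields
\[
\frac1{2\pi}\int_0^{2\pi}\log|f_n(2\tau e^{\ii\varphi})|\,d\varphi\ge\Bigl(\frac{\gamma n}{\pi N}-1\Bigr)\log2.
\]
Also $|f_n(z)|\le C\|R_n(z)\|^d$ for complex $z$, because $f_n$ is a fixed homogeneous polynomial of degree $d$ in the entries of $R_n$. So the means of the subharmonic functions
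\[
u_n(z)=\frac{\log\|R_n(z)\|}{n\dim\g}
\]
over the circle $|z|=2\tau$ have a positive upper limit.

Since $X$ is nilpotent and $\{g_j\}$ is bounded, $u_n(z)\le\log(1+|z|)+C$. If $\B'$ had infinite measure, Lemma~\ref{pot} and Fatou's lemma would make the upper limit of the means non-positive. Hence $\B'$ has finite measure.
\end{proof}

The phase also gives one half of Theorem~\ref{rev}.

\begin{proof}[Proof that a definite element is not cancellable]
Suppose that \eqref{canc} holds, with $X_j=g_j\cdot X$. By continuity it holds in $\widetilde G$. Lemmas~\ref{almost} and~\ref{phase}(a) give
\[
0=\theta(e^{tX_p}\cdots e^{tX_1},v_0)\ge\theta(e^{g_1\cdot E},v_0)-p\,\varepsilon(t).
\]
The right side is positive for large $t$, a contradiction.
\end{proof}

\section{Constructing periodic sequences of kicks}\label{per}

A \emph{word of length $p\ge1$} is a function $t\mapsto\Phi_pe^{tX}\cdots\Phi_1e^{tX}\Phi_0$. If a word has bounded powers for every $t>0$, repeating it gives a periodic sequence with $\B(\Phi_*)=\R_+$. In the next three lemmas $G$ need not be Hermitian.

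\begin{lemma}\label{aver}
Let a compact Lie group $C$ act by automorphisms on a simply connected nilpotent Lie group $N$. There are $c_1,\dots,c_p\in C$, $p\geq 1$, such that $c_1(n)\cdots c_p(n)$ lies in the fixed subgroup $N^C$ for every $n\in N$.
\end{lemma}

\begin{proof}
Seymour and Zaslavsky \cite{SZ} proved that, on a path-connected space with a probability measure of full support, the integral of a continuous integrable $\R^k$-valued function equals its arithmetic mean over some finite set. Apply this to the identity component of $C$, and multiply by representatives of the components. We get $c_1,\dots,c_q\in C$ whose mean, as an operator on $\operatorname{Lie}N$, is a projection onto the $C$-fixed vectors.

Put $\phi(n)=c_1(n)\cdots c_q(n)$, and let $N=N_1\supset N_2\supset\cdots$ be the lower central series. If $n=n_0e^u$ with $n_0\in N^C$ and $e^u\in N_j$, then $\phi(n)\equiv n_0^q\exp\sum c_i(u)$ modulo $N_{j+1}$. Thus $\phi(N^CN_j)\subset N^CN_{j+1}$, and an iterate of $\phi$ is the required product.
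\end{proof}

The next lemma is a variant of the classical criterion for the existence of an invariant cone \cite{V}.

\begin{lemma}\label{fixed}
If $M$ fixes a non-zero $Y\in\g_\alpha$, then $G$ is Hermitian and $\alpha=\pm2e_i$.
\end{lemma}

\begin{proof}
For a root $\gamma$, the image of $-1$ under a root homomorphism $SL(2,\R)\to G$ lies in $M$ and acts on $\g_\alpha$ as $(-1)^{\langle\alpha,\gamma^\vee\rangle}$. If $\alpha$ were not of maximal length, a longest root $\gamma$ not orthogonal to it would have $\langle\alpha,\gamma^\vee\rangle=\pm1$. So $\alpha$ is the highest root for some ordering, and a minimal parabolic subgroup multiplies $Y$ by positive numbers.

It follows that $\beta(g\cdot Y,Y)$ has constant sign on the dense Bruhat cell. This function is not identically zero on $G$, since $G\cdot Y$ spans $\g$. By the Iwasawa decomposition it is not identically zero on $K$. Hence $\int_Kk\cdot Y\,dk$ is a non-zero $K$-fixed vector, and such a vector lies in the center of $\mf k$.
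\end{proof}

Write $X=X_e+X_h+X_n$ for the decomposition into commuting elliptic, hyperbolic and nilpotent parts.

\begin{lemma}\label{reduce}
After a conjugation of $X$, we have $X_h\in\mf a$, and some product of conjugates of $e^{tX}$ equals
\[
e^{pt(X_h+Z)}e^{U(t)},\qquad p\ge1.
\]
Here $Z\in\mf k$, and $U(t)$ grows at most polynomially and lies in the sum of the positive root spaces for some ordering. The elements $X_h$, $Z$, $U(t)$ commute and are fixed by $M$.
\end{lemma}

\begin{proof}
Include $X_n$ in an $\mf{sl}_2$-triple $(X_n,H,Y)$ commuting with $X_e$ and $X_h$; if $X_n=0$, take $H=0$. After a conjugation, $X_e\in\mf k$ and $X_h,H\in\mf a$. Let $\mf n$ be the sum of the $\g_\alpha$ with $\alpha(X_h)=0$ and $\alpha(H)>0$. It contains $X_n$. The centralizer $C$ of $\{X_h,H\}$ in $K$ contains $M$ and $e^{tX_e}$, and normalizes $N=\exp\mf n$. Let $Z$ be the average of $X_e$ over $C$, and let $N'$ be the centralizer of $Z$ in $N$. Then $C$ normalizes $N'$.

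First apply Lemma~\ref{aver} to the closure of $e^{\R Z}$, which fixes $X_e$ and $X_h$. We obtain a product of conjugates of $e^{tX}$ of the form $e^{p_1t(X_e+X_h)}n_1(t)$ with $n_1(t)\in N'$.

Next, there are $c_1,\dots,c_q\in C$ with $\prod e^{t\,c_i\cdot X_e}=e^{qtZ}$. Indeed, summing the Weyl images of $X_e$ in a maximal abelian subalgebra of $\operatorname{Lie}C$ gives a central element, and we then sum over the components of $C$. Applying the same conjugations to our product and multiplying, we get $e^{p_2t(X_h+Z)}n_2(t)$ with $n_2(t)\in N'$.

Finally, apply Lemma~\ref{aver} to $M$ acting on $N'$. Since $X_h+Z$ commutes with $M$ and $N'$, this gives the required form. The factor $e^{U(t)}$ is a product of a fixed number of $C$-conjugates of $e^{tX_n}$, so its growth is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
If $G$ is Hermitian, $E_1$ is stable by Section~\ref{stab}. Let $G$ be non-Hermitian, and put $\mf m=\operatorname{Lie}M$. By Lemma~\ref{fixed}, $U(t)=0$ in Lemma~\ref{reduce}, and the $M$-fixed vectors of $\g$ form the abelian algebra $\mf a+\mf m^M$. The restricted Weyl group acts on this algebra, with no non-zero fixed vector in $\mf a$. So the product of the Weyl images of $e^{pt(X_h+Z)}$ is $e^{tZ'}$ with $Z'\in\mf k$. Since $\mf k$ is semisimple, the images of $Z'$ under the Weyl group of a maximal torus containing $e^{\R Z'}$ add up to zero. This gives \eqref{canc}.
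\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Here $X_h\ne0$, and we may assume that $G$ is Hermitian. By Lemma~\ref{fixed}, the $M$-fixed vectors form $\mf m^M\oplus\mf s_1\oplus\dots\oplus\mf s_r$. The compact group $M$ centralizes all $\mf s_i$, so we may ignore factors from $M$. The word of Lemma~\ref{reduce} is then given by $r$ components $w_i(t)\in SL(2,\R)$. We may conjugate the components independently and, by (H1), permute them.

Commuting elements of $\mf{sl}_2$ are proportional. Hence each component can be taken to be a diagonal one-parameter group, a group of rotations, or an upper unitriangular matrix with a polynomially bounded entry. At least one, say $w_1$, is diagonal and non-trivial. Multiply the word by a conjugate in which the other diagonal components are inverted. After one more conjugation we have $w_1=\operatorname{diag}(e^{at},e^{-at})$ with $a>0$, the components $w_2,\dots,w_k$ are unitriangular with entries $f_2,\dots,f_k$, and the rest are rotations. Diagonal conjugations multiply the $f_i$ by arbitrarily small constants. So we may assume that $f=f_2+\dots+f_k$ satisfies $|f(t)|<2e^{at}$ for all $t>0$.

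Multiplication by a constant replaces $w_1$ with $\left(\begin{smallmatrix}0&-e^{at}\\ e^{-at}&0\end{smallmatrix}\right)$. Now take the product of the $k$ words obtained by permuting the first $k$ components cyclically. Each of its first $k$ components has trace $e^{-at}f(t)\in(-2,2)$, and the others are rotations. Its powers are therefore bounded for every $t>0$.
\end{proof}

We return to nilpotent $X$. We shall use the following remark twice.
\begin{itemize}
\item[$(*)$] Let a subspace $\mf v$ generate the Lie algebra of a simply connected nilpotent group $N$. Then for some $q$ the map $\mf v^q\to N$, $(Y_j)\mapsto e^{Y_1}\cdots e^{Y_q}$, is a submersion on a dense open set.
\end{itemize}
Indeed, $\exp\mf v$ generates $N$, so by Sard's theorem one of these polynomial maps has a regular point. The semigroup statement in the next proof is known in Lie semigroup theory (see \cite{HHL}).

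\begin{lemma}\label{hull}
Let $(X,H,Y)$ be an $\mf{sl}_2$-triple, and let $G_0$ be the centralizer of $H$ in $G$. The convex hull $\mathcal O$ of $G_0\cdot X$ is an open cone in the $2$-eigenspace $\g(2)$ of $\ad H$. If $0\in\mathcal O$, then $X$ is cancellable.
\end{lemma}

\begin{proof}
The orbit is an open cone, since $[\operatorname{Lie}G_0,X]=\g(2)$ and $[H,X]=2X$. So $0\in\mathcal O$ implies $\mathcal O=\g(2)$.

We claim that, in the situation of $(*)$, if $O\subset\mf v$ is an open cone with convex hull $\mf v$, then the semigroup $\Sigma$ generated by $\exp O$ equals $N$. This is clear for abelian $N$. Otherwise choose a non-zero central element of the form $z=[a,b]$. By induction on the dimension, $\Sigma e^{\R z}=N$. So $\Sigma$ contains $e^{\pm a}$ and $e^{\pm b}$ up to factors from $e^{\R z}$. Multiplying the $n$-th powers of these four elements in two different orders, we get $e^{(\pm n^2+O(n))z}\in\Sigma$. By $(*)$, $\Sigma$ has an interior point $g$. Multiplying by an element of $\Sigma\cap g^{-1}e^{\R z}$, we see that $\Sigma\cap e^{\R z}$ contains an interval. A subsemigroup of $\R$ containing an interval and numbers of both signs is $\R$. This proves the claim.

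Take $\mf v=\g(2)$ and $O=G_0\cdot X$. We obtain $e^{X_p}\cdots e^{X_1}=1$ with $X_j\in O$. Conjugation by $e^{\frac12(\log t)H}$ gives \eqref{canc} for $t>0$, and hence for all $t$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{rev}]
We show that a nilpotent $X\ne0$ is cancellable or definite. Choose a triple $(X,H,Y)$ and conjugate it so that $H=\sum h_iH_i$ with $h_i\ge0$. Let $J=\{i\colon h_i=1\}$. The average of $X$ over $M$ lies in $\mathcal O$. By Lemma~\ref{fixed}, it is the component of $X$ in $\sum_{i\in J}\R E_i$. If $J=\emptyset$, Lemma~\ref{hull} applies.

Let $J\ne\emptyset$. Since the eigenvalues of $\ad H$ are integers, so are all $h_i$. Using $K_J\subset G_0$, we make the $V_J$-component of $X$ equal to $B=\sum_{i\in J}b_iE_i$. Then $B\in\mathcal O$.

\medskip\noindent{\bf Case 1:} \emph{the $b_i$ are neither all positive nor all negative.} Since $\mathcal O$ is open, it contains either $0$ or an element $\sum_{i\in J}b'_iE_i$ with coefficients of both signs. In the latter case, use $\exp\mf a$ to make $\sum b_i'=0$, and average over the permutations of $J$. Again $0\in\mathcal O$, so $X$ is cancellable.

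\medskip\noindent{\bf Case 2:} \emph{the $b_i$ are all positive or all negative.} Using $\exp\mf a$ and the choice of the common sign, we make $B=E_J$. Let $I=\{i\colon h_i\text{ is odd}\}$. Let $\g'$ be generated by the root spaces of $\pm e_i\pm e_j$ and $\pm2e_i$ with $i,j\in I$. Let $\g''$ be generated by the root spaces that involve only indices outside $I$. These semisimple subalgebras commute, so their sum is direct. Every root space on which $\ad H=\pm2$ lies in one of them. Hence the triple splits as $(X',H',Y')+(X'',H'',Y'')$, where $H'=\sum_{i\in I}h_iH_i$ and $X'=A+E_J$ with $A\in\mf l_I$. If $X''=0$, then $H''=0$ and $X$ is definite.

Suppose that $X''\ne0$. Choose $j\notin I$ with $h_j$ maximal. Then $2h_j\ge4$ is the top eigenvalue of $\ad H''$ on $\g''$. So $[X'',E_j]=0$, and $E_j=[U,X'']$ for some $U\in\g''$ of weight $2h_j-2>0$. As $[U,E_j]=0$, we get
\[
e^{-U}\cdot X=X'+X''-E_j.
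\]
On the other hand, the product of the $\mu_i$ with $h_i\equiv2\pmod4$ takes $X$ to $X'-X''$. These two conjugates of $X$ commute, and their sum is $2X'-E_j$. This element belongs to a triple with middle term $H'+H_j$, and it falls under Case~1. So it is cancellable, and therefore so is $X$.
\end{proof}

\section{Constructing a self-similar sequence of kicks}\label{aper}

In view of Sections~\ref{stab} and~\ref{per}, one case of Theorem~\ref{main} remains. Let $X=A+B$, with $B=E_J$, be as in \eqref{def}, and assume that $J\neq I$ and $W\ne0$. We prove that $X$ is totally unstable.

The operator $\ad A$ is non-zero on $W$. Otherwise it would vanish on $V=[W,W]$, and $S(1)=E_J$ would not lie in $\Omega$, contrary to Lemma~\ref{gram}. Let $p\ge1$ be the largest integer with $(\ad A)^pW\ne0$. Since $W$ is irreducible, there are finitely many $l_i\in L$ such that the elements $A_i=s_0\,l_i\cdot A$ satisfy
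\begin{equation}\label{span}
\sum_i(\ad A_i)^pW=W.
\end{equation}
The constant $s_0>0$ is chosen in the next lemma. The matrix entries of $e^{tA_i}$ have degree at most $p$ on $W$, and hence at most $2p$ on $V$.

Fix norms on $W$ and on the space $V[t]$ of $V$-valued polynomials. For $f\in V[t]$, let $\mathcal A(f)$ be the set of functions
\[
t\mapsto e^{f(t)+x}\,e^{stA_i},\qquad x\in W,\quad \|x\|\le1,\quad |s|\le1,\quad i\text{ arbitrary}.
\]
We call them \emph{letters}. The polynomial $f$ is the drift, while $x$, $s$ and $i$ are at our disposal.

\begin{lemma}\label{base}
If $s_0$ is small, there is $f_0\in V[t]$ such that all letters of $\mathcal A(f_0)$ are words of one fixed length, with kicks in one compact set.
\end{lemma}

\begin{proof}
For $a\ne0$ and $b>0$, the element $aA+bB$ is conjugate to $X$, by an element depending continuously on $(a,b)$. Indeed, $e^{\R H}$ rescales $A$ and $B$ together, $e^{\R H_I}$ rescales only $B$, and the product of the $\mu_i$ with $h_i\equiv3\pmod4$ reverses $A$ and fixes $B$.

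The elements $tA$ and $tB$ generate a finite-dimensional nilpotent subalgebra of $\R\,tA+V[t]$. By $(*)$, some map
\[
(a_j,b_j)_{j\le q}\mapsto\prod_je^{t(a_jA+b_jB)}
\]
into the corresponding group is a submersion at a point where all $a_j,b_j$ are positive. Append the fixed factor $e^{t(-aA+B)}$, where $a=\sum a_j$ at that point. The value there becomes $e^f$ for some $f\in V[t]$. By the submersion property, for small $s_0$ all the functions $e^fe^{stA}$ with $|s|\le s_0$ are words of length $q+1$ with uniformly bounded kicks. Put $f_0=\sum_jl_j\cdot f$. Then
\[
e^{f_0+x}e^{stA_i}=e^x\Bigl(\prod_{j\ne i}l_je^fl_j^{-1}\Bigr)\,l_i\,e^fe^{ss_0tA}\,l_i^{-1}.\qedhere
\]
\end{proof}

For real $c$, the formula $\delta_c(e^{x+u}l)=e^{cx+c^2u}l$, where $x\in W$, $u\in V$ and $l\in L$, defines an endomorphism of $Q$. Given a positive integer $R$, define an endomorphism $\rho$ of the group of $Q$-valued functions by
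\[
(\rho g)(t)=\delta_{Rt^p}\bigl(g(t/2)\bigr).
\]
Let $\mathcal P$ be the compact set of $f\in V[t]$ with $\deg f\le\deg f_0$ and $\|f\|\le\|f_0\|$.

\begin{lemma}\label{subst}
There are integers $R$ and $\nu\ge2$ with the following property. For every $f\in\mathcal P$ there is $\hat f\in\mathcal P$ such that each element of $\rho\mathcal A(\hat f)$ is a product of $\nu$ letters of $\mathcal A(f)$.
\end{lemma}

\begin{proof}
Let $\mf h$ be the nilpotent Lie algebra of polynomials $x(t)+u(t)$, where $x\in W[t]$ has degree at most $p$ and $u\in V[t]$ has degree at most $2p$. It is generated by its $W$-part, since $[W,W]=V$. By \eqref{span} and expansion in powers of $s$, that part is spanned by the polynomials $e^{stA_i}\cdot x$ with $|s|\le1$ and $\|x\|\le1$.

Choose a finite spanning family $y_1,\dots,y_n$ of this form. The powers of the compact set $\{e^{s_1y_1}\cdots e^{s_ny_n}\colon|s_j|\le1\}$ exhaust $\exp\mf h$. By Baire's theorem one of them has an interior point, so every compact subset of $\exp\mf h$ lies in some power. Consequently there is a \emph{fixed} list $\lambda_1,\dots,\lambda_q$ of functions of the form $e^{stA_i}$, $|s|\le1$, such that every element
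\[
h=e^{t^px+u(t)},\qquad x\in W,\quad\|x\|\le1,\quad \deg u<2p,\quad\|u\|\le1,
\]
equals $\prod_{j=1}^qe^{\lambda_j\cdot x_j}$ for some $x_j\in W$ with $\|x_j\|\le1$.

The product of the two letters $e^f\lambda_j$ and $e^{f+x_j}\lambda_j^{-1}$ is $e^{f+\lambda_j\cdot f}e^{\lambda_j\cdot x_j}$. Take each such pair $R$ times, for $j=1,\dots,q$ in turn. Then append $R-1$ letters $e^f$ and one letter $e^fe^{stA_i/2}$. Since $V$ commutes with $W+V$, these $\nu=(2q+1)R$ letters have the product
\begin{equation}\label{prod}
e^{R\,\Lambda f}\,\delta_R(h)\,e^{stA_i/2},\qquad \Lambda f=f+\sum_{j=1}^q(f+\lambda_j\cdot f).
\end{equation}
The linear operator $\Lambda$ does not depend on $R$, $h$, $s$ or $i$, and it raises degrees by at most $2p$. Write
\[
\Lambda f=\Lambda_0f+t^{2p}\Lambda_1f,\qquad \deg\Lambda_0f<2p,\quad\deg\Lambda_1f\le\deg f_0,
\]
and put
\[
u=-R^{-1}\Lambda_0f,\qquad \hat f(t)=R^{-1}(\Lambda_1f)(2t).
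\]
Fix $R$ so large that $\|u\|\le1$ and $\hat f\in\mathcal P$ for all $f\in\mathcal P$. With this $u$, the product \eqref{prod} equals
\[
\exp\bigl(Rt^px+R^2t^{2p}\hat f(t/2)\bigr)\,e^{stA_i/2}=\rho\bigl(e^{\hat f+x}e^{stA_i}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Put $f_{k+1}=\hat f_k$ and $\mathcal A_k=\rho^k\mathcal A(f_k)$. Since $\rho$ is an endomorphism, every element of $\mathcal A_{k+1}$ is a product of $\nu$ elements of $\mathcal A_k$. The elements of $\mathcal A_k$ have the form
\[
\exp\bigl(c_k(t)x+c_k(t)^2f_k(2^{-k}t)\bigr)\,e^{2^{-k}stA_i},\qquad
c_k(t)=(Rt^p)^k\,2^{-pk(k-1)/2}.
\]
Because $p\ge1$, for each fixed $t$ the numbers $c_k(t)$ decay faster than any geometric progression. Hence
\[
\|g(t)\|\le1+C(t)2^{-k},\qquad g\in\mathcal A_k.
\]

Take an element of $\mathcal A_k$, expand it into $\nu^k$ elements of $\mathcal A_0$, and write it as a word by Lemma~\ref{base}. The kicks of this word lie in a compact set independent of $k$. Up to bounded constant factors, each partial product $P_n(t)$ of the word consists of a part of one word from $\mathcal A_0$ and at most $\nu$ elements from each $\mathcal A_j$, $j<k$. Therefore
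\[
\|P_n(t)\|\le C_1(t)\prod_{j\ge0}\bigl(1+C(t)2^{-j}\bigr)^\nu<\infty,
\]
uniformly in $n$ and $k$.

The lengths of the words tend to infinity with $k$. Pass to a subsequence along which the $n$-th kick converges for every $n$. The limit sequence $\Phi_*$ satisfies the same bound for all $n$ and all $t>0$. Thus $\B(\Phi_*)=\R_+$.
\end{proof}

\end{document}
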